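\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{jthm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Half-plane differentials from a length--area inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Gupta's theorem that a closed Riemann surface carries a half-plane differential with prescribed orders, residues and leading order terms at given poles. The differential is a limit of Jenkins--Strebel differentials on closed surfaces. One length--area inequality gives both the convergence and all the local data of the limit.
\end{abstract}

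\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The flat metric of a meromorphic quadratic differential contains, near a pole of order $m+2\geq 3$, a cycle of $m$ euclidean half-planes. The differential is a \textit{half-plane differential} if the whole punctured surface consists of finitely many half-planes glued along intervals of their horizontal boundaries. The flat surface is then a \textit{half-plane surface}.

A pole has three pieces of local data: its order, its residue, and its leading order term in a given coordinate (see \S\ref{sec:back}). For poles $p_1,\ldots,p_n$ we consider data
\[
\mathcal D=\{(n_j,a_j,c_j)\}_{1\leq j\leq n},\qquad n_j\in\mathbb Z_{\geq4},\quad a_j\geq0,\quad c_j>0,
\]
with $a_j=0$ whenever $n_j$ is odd. This article gives a new proof of the main result of \cite{Gup}:

\begin{thm}[Gupta]\label{thm:main}
Let $\Sigma$ be a closed Riemann surface and $P=\{p_1,\ldots,p_n\}$ a non-empty set of points, each with a local coordinate. Let $\mathcal D$ be as above, and if $\Sigma$ is the sphere, $n=1$ and $n_1=4$, assume that $a_1=0$. Then $\Sigma$ carries a half-plane differential $q$, holomorphic on $\Sigma\setminus P$, whose pole at $p_j$ has order $n_j$, residue $a_j$ and leading order term $c_j$.
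\end{thm}

In the language of \cite{Gup}, the half-plane surface is $\Sigma_{\mathcal D}=(\Sigma\setminus P,q)$, and the conformal homeomorphism $\Sigma\setminus P\to\Sigma_{\mathcal D}$ homotopic to the identity is the identity itself. The theorem is the analogue for higher order poles of a classical result \cite[\S23]{Str}:

\begin{jthm}[Strebel]
If $\chi(\Sigma\setminus P)<0$, there is a quadratic differential with double poles at $P$ that makes $\Sigma\setminus P$ a union of $n$ half-infinite cylinders with any prescribed circumferences.
\end{jthm}

We know of two earlier approaches to Theorem \ref{thm:main}. Gupta \cite{Gup} exhausts $\Sigma\setminus P$ by compact subsurfaces, doubles each twice, and applies the existence theorem for Jenkins--Strebel differentials. He then needs a degree argument to fix the dimensions of the cylinders, quasiconformal extension estimates to get a limit, a study of degenerating spines to identify it, and a continuity argument for the leading order terms. Gupta and Wolf \cite{GW1,GW2} prove more, including uniqueness for finer local data. They construct infinite-energy harmonic maps to trees, with energy bounds that come from a partially free boundary problem on annuli.

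From \cite{Gup} we keep the idea of approximating by Jenkins--Strebel differentials on doubled surfaces, and we quote the same classical existence theorem for them (Theorem \ref{thm:js}). Comparison with a model at the poles appears in \cite{GW1}. The difference here is that the model is \textit{global}. It is a half-plane surface with the right local data, whose conformal structure is wrong only on a compact set. Such a model can be closed up into a union of cylinders, and then the model and the Jenkins--Strebel differential each bound the lengths of the other's closed trajectories. The resulting inequality (Lemma \ref{lem:key}) takes the place of the estimates in both earlier proofs.

That inequality is an instance of the length--area method behind the extremal properties of quadratic differentials in \cite[\S20]{Str} and \cite{Gar}. Exhaustion, doubling and length--area bounds are also used in \cite{Sar}, for differentials of finite area on infinite surfaces.

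Definitions and models occupy \S\S\ref{sec:back}--\ref{sec:ex}. The proof is outlined in \S\ref{sec:outline} and given in \S\S\ref{sec:1}--\ref{sec:sum}.

\section{Background}\label{sec:back}

\subsection{Quadratic differentials}
Away from its zeros and poles, a quadratic differential $q$ equals $d\zeta^2$ in \textit{natural coordinates} $\zeta=\int\sqrt q$. These are unique up to $\zeta\mapsto\pm\zeta+\text{const}$. The curves $\im\zeta=\text{const}$ are called \textit{horizontal}. The metric $|q|^{1/2}=|d\zeta|$ is flat, has cone angle $(d+2)\pi$ at a zero of order $d$, and is complete at poles of order at least two. On a closed surface of genus $g$, the number of zeros exceeds the number of poles by $4g-4$, counting multiplicities.

Suppose $q=(bz^{-\nu}+\cdots)\,dz^2$ has a pole of order $\nu$ at $z=0$. As in \cite{Gup}, its \textit{leading order term} is $|b|$. Its \textit{residue} is $|\oint\sqrt q\,|$, taken around the pole, if $\nu$ is even, and is zero if $\nu$ is odd.

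We treat metrics as length elements. Thus $\rho(v)$ is the length of a tangent vector $v$, and the product of two conformal metrics is an area element.

\subsection{Cylinders}
We use two classical facts about \textit{holomorphic} differentials on closed surfaces. The first is the existence of Jenkins--Strebel differentials with given heights, due in this form to Hubbard--Masur \cite{HM} and Renelt \cite{Ren}; see \cite[Theorem 21.1]{Str}.

\begin{thm}\label{thm:js}
Let $X$ be a closed Riemann surface of genus at least two. Let $\gamma_1,\ldots,\gamma_N$ be disjoint simple closed curves on $X$, homotopically non-trivial and pairwise non-homotopic, and let $h_1,\ldots,h_N>0$. Then there is a holomorphic quadratic differential on $X$ for which the complement of a finite horizontal graph consists of $N$ flat cylinders, the $k$-th of height $h_k$ and swept out by closed horizontal curves homotopic to $\gamma_k$.
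\end{thm}

The second is a consequence of non-positive curvature; see \cite[\S17]{Str}.

\begin{lem}\label{lem:short}
In the metric of a holomorphic quadratic differential on a closed surface, a closed horizontal curve in a cylinder has the least length in its free homotopy class.
\end{lem}

\section{Preliminaries}

\begin{defn}
Take closed upper half-planes $H_1,\ldots,H_N$ and divide their boundaries into finitely many intervals. Glue the intervals in pairs by maps $\zeta\mapsto\text{const}-\zeta$, creating no point of cone angle $\pi$. If the result is connected, it is a \textit{half-plane surface}. Its \textit{half-plane differential} is $d\zeta^2$ on each $H_k$, and its \textit{spine} is the graph formed by the boundary lines.
\end{defn}

We normalize $H_k$ so that its unbounded intervals are $(-\infty,0]$ and $[s_k,\infty)$, with $s_k\geq0$. The interval $[s_k,\infty)$ is glued by $\zeta\mapsto s_k-\zeta$ to the interval $(-\infty,0]$ of a next half-plane. This groups the half-planes into cycles, one for each end. The following description of an end is standard (compare \cite[\S2]{Gup}); we include a proof.

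\begin{lem}\label{lem:end}
The end given by a cycle $H_1,\ldots,H_m$ is conformally a punctured disk. The differential has a pole of order $m+2$ at the puncture, and if $m$ is even its residue is $|\sum_k(-1)^ks_k|$.
\end{lem}

\begin{proof}
If all $s_k$ vanish, we have the end of $(\mathbb C,w^{m-2}dw^2)$. In general the maps $\zeta\mapsto\zeta+s_k(1-\frac1\pi\arg\zeta)$, for $|\zeta|$ large, fit together to a homeomorphism from this standard end to the given one. It preserves horizontal lines, and its derivative is $\mathrm{id}+O(1/|\zeta|)$, so it is quasiconformal. Hence the given end is a punctured disk, with a coordinate $z$.

Quasiconformal maps are H\"older continuous, so the flat area of $\{|z|>r\}$ is bounded by a power of $1/r$. By the mean value inequality the differential is meromorphic at $z=0$. Its order is determined by the index of the horizontal foliation, so it is that of the standard end.

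If $m$ is even, the forms $(-1)^kd\zeta$ on the $H_k$ give a square root of the differential on the end. Its integral over a loop that crosses each $H_k$ from $-R$ to $s_k+R$ is $\sum_k(-1)^k(s_k+2R)=\sum_k(-1)^ks_k$.
\end{proof}

Cycles of length one are excluded by definition in \cite{Gup}. They give poles of order three, so they do not arise in Theorem \ref{thm:main}.

\section{Examples}\label{sec:ex}

\subsection{The exceptional case}\label{sec:exc}
A differential on $\widehat{\mathbb C}$ whose only pole is at $\infty$ and has order $4$ is a constant multiple of $dw^2$. It has residue zero and consists of two half-planes, and scaling gives any leading order term. This proves Theorem \ref{thm:main} when $(g,n,n_1)=(0,1,4)$, where $g$ is the genus of $\Sigma$.

\textit{We exclude that case from now on.} With $m_j=n_j-2\geq2$ and $N=\sum_jm_j$, we then have
\begin{equation}\label{eq:top}
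2-2g-N<0\qquad\text{and}\qquad 4g-4+\sum_jn_j>0.
\end{equation}

\subsection{Models}
When the conformal structure is left free, it is enough to attach half-planes to a suitable metric graph, as in the examples of \cite[\S4]{Gup}.

\begin{lem}\label{lem:model}
There is a half-plane surface of genus $g$ with $n$ poles, of orders $n_j$ and residues $a_j$.
\end{lem}

\begin{proof}
Suppose $(g,n)\neq(0,1)$. Cut a closed oriented surface of genus $g$ into $n$ disks by a bouquet of $2g+n-1$ loops, and give each loop a length greater than all the $a_j$. Divide the boundary of the $j$-th disk, of length $b_j$ say, into two arcs of lengths $(b_j\pm a_j)/2$. Puncture the disk. Join the puncture to one division point by one ray, and to the other by $m_j-1$ rays, all of infinite length and with disjoint interiors.

The resulting graph has no vertex of valence one, and each complementary region is bounded by a line. Replace each region by a half-plane. Around the $j$-th puncture the $m_j$ numbers $s_k$ are
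\[
\tfrac12(b_j+a_j),\ \tfrac12(b_j-a_j),\ 0,\ \ldots,\ 0,
\]
so Lemma \ref{lem:end} gives the required order and residue.

Suppose $(g,n)=(0,1)$. If $a_1=0$, take $(\mathbb C,w^{m_1-2}dw^2)$. Otherwise $m_1\geq4$ is even. Use the planar tree made of a segment of length $a_1/2$, with two rays at one endpoint and $m_1-2$ at the other. The numbers $s_k$ are then $a_1/2,\,0,\,a_1/2,\,0,\ldots,0$.
\end{proof}

\section{Outline of the proof}\label{sec:outline}

\textbf{Step 1.} We carry a model onto $\Sigma\setminus P$ by a diffeomorphism that is conformal near $P$ and produces the right leading order terms.

\textbf{Step 2.} We truncate the half-planes to rectangles of size $L$, roll each into a cylinder, and double. Theorem \ref{thm:js} gives a differential $q_L$ that is holomorphic on a large part of $\Sigma\setminus P$.

\textbf{Step 3.} We bound the $L^2$-distance from $|q_L|^{1/2}$ to a fixed metric, uniformly in $L$.

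\textbf{Step 4.} The bound gives a limit $q$ with local data $\mathcal D$.

\textbf{Step 5.} The height functions of the cylinders also converge, and their limit exhibits the half-planes of $q$.

\section{Step 1: A smooth solution}\label{sec:1}

Let $(S,q_0)$ be given by Lemma \ref{lem:model}, and let $\overline S$ be the closed Riemann surface obtained by filling in its punctures. Fix a coordinate at each of them. For any $\lambda_1,\ldots,\lambda_n>0$ there is an orientation-preserving diffeomorphism $f:\Sigma\to\overline S$ that sends $p_j$ to the $j$-th pole and is $z\mapsto\lambda_jz$ near $p_j$. Indeed, any two orientation-preserving embeddings of $n$ disjoint closed disks in a connected surface are ambient isotopic. The leading order term of $f^*q_0$ at $p_j$ is $\lambda_j^{2-n_j}$ times that of $q_0$, and we choose $\lambda_j$ to make it $c_j$.

Identify $S$ with $\Sigma\setminus P$ by $f$. The two complex structures agree outside a compact set $K\subset\Sigma\setminus P$. Near $P$, therefore, $q_0$ is meromorphic on $\Sigma$ and has local data $\mathcal D$.

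The metric $\sigma=|q_0|^{1/2}$ need not be conformal for $\Sigma$ on $K$. Let $\rho$ be the smallest conformal metric on $\Sigma\setminus P$ that dominates it, namely $\rho(v)=\max_\theta\sigma(e^{i\theta}v)$. Then $\rho$ is continuous, $\rho\geq\sigma$, and $\rho=\sigma$ outside $K$. Set
\begin{equation}\label{eq:C}
C=\Area_\rho(K)-\Area_\sigma(K)<\infty.
\end{equation}

\section{Step 2: Closing up the model}

For $L>0$ consider the rectangles
\[
R_k=[-L,s_k+L]\times[0,L]\subset H_k,\qquad 1\leq k\leq N,
\]
in the half-planes of $S$, and let $S_L\subset S$ be the interior of their union. The sets $S_L$ exhaust $\Sigma\setminus P$. We take $L$ so large that $K\subset S_L$.

Keep the gluings along the bottom sides, and in addition glue the two vertical sides of each $R_k$ to each other by a translation. The $2m_j$ bottom corners in the $j$-th cycle become one point, of cone angle $m_j\pi\geq2\pi$. We obtain a compact connected flat surface $Y_L\supset S_L$. Its boundary curves $\gamma_1,\ldots,\gamma_N$ are the top sides of the rectangles.

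The surface $Y_L$ deformation retracts to the union of the bottom sides. This graph is homeomorphic to the spine of $S$ with the points of $P$ added, which cuts $\Sigma$ into $N$ disks. So $\chi(Y_L)=2-2g-N$, and this is negative by \eqref{eq:top}. Hence the double $X_L$ of $Y_L$ has genus at least two, and the $\gamma_k$ are non-trivial and pairwise non-homotopic in it. The flat metric on $X_L$, which we still call $\sigma$, consists of $N$ cylinders of height $2L$ with core curves $\gamma_k$. For its own conformal structure, it is the metric of a holomorphic quadratic differential, so Lemma \ref{lem:short} applies to it.

Now give $X_L$ the complex structure of $\Sigma$ on $S_L$, and that of $\sigma$ on $X_L\setminus K$. These agree on the overlap. Extend $\rho$ from $S_L$ to a conformal metric on $X_L$ by setting $\rho=\sigma$ outside $K$. Finally, let $q_L$ be the differential that Theorem \ref{thm:js} gives on this Riemann surface, for the curves $\gamma_k$ and with all heights equal to $2L$.

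\section{Step 3: A length--area inequality}

\begin{lem}\label{lem:key}
With $C$ as in \eqref{eq:C}, for all large $L$ we have
\[
\int_{X_L}\big(|q_L|^{1/2}-\rho\big)^2\leq C.
\]
\end{lem}

\begin{proof}
Write $\tau=|q_L|^{1/2}$. Let $\ell_k$ and $\ell_k'$ be the circumferences of the $k$-th cylinders of $\sigma$ and of $\tau$, respectively.

By Lemma \ref{lem:short}, each horizontal circle in the $k$-th cylinder of $\tau$ has $\sigma$-length at least $\ell_k$, and so has $\rho$-length at least $\ell_k$. Integrating over the heights of these cylinders gives
\begin{equation}\label{eq:one}
\int_{X_L}\tau\rho\ \geq\ 2L\sum_k\ell_k=\Area_\sigma(X_L).
\end{equation}

Next let $(x,y)$ be euclidean coordinates on the cylinders of $\sigma$, with $y$ the height. Measured with $\rho$, the parallelogram spanned by $\partial_x$ and $\partial_y$ has base $\rho(\partial_x)$ and height
\[
\min_t\rho(\partial_y+t\partial_x)\geq\min_t\sigma(\partial_y+t\partial_x)=1.
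\]
Thus $\rho^2\geq\rho(\partial_x)\,dx\,dy$ as area elements. Multiplying by the function $\tau/\rho$ gives $\tau\rho\geq\tau(\partial_x)\,dx\,dy$. By Lemma \ref{lem:short} again, each circle $y=\text{const}$ in the $k$-th cylinder has $\tau$-length at least $\ell_k'$. Hence
\begin{equation}\label{eq:two}
\int_{X_L}\tau\rho\ \geq\ 2L\sum_k\ell_k'=\int_{X_L}\tau^2.
\end{equation}

Expand the square, and use \eqref{eq:one} and \eqref{eq:two} once each:
\[
\int_{X_L}(\tau-\rho)^2\leq\Area_\rho(X_L)-\Area_\sigma(X_L).
\]
The right side equals $C$, because $\rho=\sigma$ outside $K$.
\end{proof}

\section{Step 4: The limit and its local data}

Every compact set $E\subset\Sigma\setminus P$ lies in $S_L$ for large $L$, and then Lemma \ref{lem:key} gives $\int_E|q_L|\leq2C+2\Area_\rho(E)$. By the mean value inequality and Montel's theorem, along some sequence $L\to\infty$ the $q_L$ converge locally uniformly to a holomorphic quadratic differential $q$ on $\Sigma\setminus P$. Fatou's lemma gives
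\begin{equation}\label{eq:limit}
\int_{\Sigma\setminus P}\big(|q|^{1/2}-\rho\big)^2\leq C.
\end{equation}

\begin{prop}\label{prop:data}
The differential $q$ is meromorphic on $\Sigma$ and has local data $\mathcal D$.
\end{prop}

\begin{proof}
On a small punctured disk about $p_j$ we have $\rho=|q_0|^{1/2}$, and the function $h=q/q_0$ is holomorphic. By \eqref{eq:limit}, the function
\begin{equation}\label{eq:h}
\big(|h|^{1/2}-1\big)^2\,|z|^{-n_j}
\end{equation}
is integrable there. In particular $h$ is integrable, so it has at worst a simple pole, and $|h|$ has a limit in $[0,\infty]$ at $z=0$. Since $|z|^{-n_j}$ is not integrable, that limit is $1$. Thus $q$ has a pole with the same order and leading order term as $q_0$.

It remains to compare the residues when $n_j$ is even. They agree if $h$ is constant. Otherwise $\sqrt h=\omega(1+bz^k+\cdots)$ with $|\omega|=1$, $b\neq0$ and $k\geq1$, and then
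\[
|h|^{1/2}-1=\re(bz^k)+O(|z|^{k+1}).
\]
Integrability of \eqref{eq:h} forces $2k-n_j>-2$, that is, $k\geq n_j/2$. So $\sqrt q-\omega\sqrt{q_0}$ is holomorphic at $p_j$, and $|\oint\sqrt q\,|=|\oint\sqrt{q_0}\,|=a_j$.
\end{proof}

It follows that the metric $|q|^{1/2}$ is complete on $\Sigma\setminus P$. The zero set $Z$ of $q$ is finite, and it is non-empty by \eqref{eq:top}.

\section{Step 5: Finding the half-planes}

Two harmonic functions with the same absolute value on a connected open set agree up to sign. This gives a patching principle, which we use twice. On a simply connected domain where a differential $\phi$ has no zeros or poles, a function that is locally $|\im\zeta|$, for natural coordinates $\zeta$, is globally $|\im\zeta|$ for a single primitive $\zeta$ of $\sqrt\phi$.

\begin{lem}\label{lem:u}
There is a continuous function $u\geq0$ on $\Sigma\setminus P$ that vanishes on $Z$ and, near every other point, equals $|\im\zeta|$ for some natural coordinate $\zeta$ of $q$.
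\end{lem}

\begin{proof}
Define $u_L$ on $X_L$ to be $\min(y,2L-y)$ on each cylinder of $q_L$, where $y\in[0,2L]$ is the height. It is $1$-Lipschitz for $|q_L|^{1/2}$. It vanishes on the boundaries of the cylinders, and so at the zeros of $q_L$. Near any other point where $u_L<L$, it equals $|\im\zeta|$ for a natural coordinate of $q_L$.

By Hurwitz's theorem, each point of $Z$ is a limit of zeros of $q_L$. The $u_L$ are locally uniformly Lipschitz on the connected surface $\Sigma\setminus P$, and $Z\neq\emptyset$, so they are also locally uniformly bounded. A subsequence therefore converges locally uniformly to a function $u\geq0$, which vanishes on $Z$.

Let $V$ be a disk with closure in $\Sigma\setminus(P\cup Z)$. For large $L$ we have $q_L\neq0$ and $u_L<L$ throughout $V$. By patching, $u_L=|\im\zeta_L|$ on $V$ with $d\zeta_L^2=q_L$. After adding real constants the $\zeta_L$ are locally uniformly bounded, so a subsequence converges to some $\zeta$. Then $d\zeta^2=q$ and $u=|\im\zeta|$ on $V$.
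\end{proof}

\begin{prop}\label{prop:hp}
The differential $q$ is a half-plane differential.
\end{prop}

\begin{proof}
Let $\Gamma=u^{-1}(0)$. Near a point of $\Gamma\setminus Z$ it is a horizontal arc. Near $p\in Z$, patching on a slit disk and $u(p)=0$ give $u=|\im\int_p\sqrt q\,|$, so there $\Gamma$ is the union of the horizontal prongs at $p$. Thus $\Gamma$ is a locally finite graph with horizontal edges and vertex set $Z$.

Let $\Omega$ be a component of $\{u>0\}$. On $\Omega$ the natural coordinates $x+iy$ with $y=u$ are unique up to real translations. They define commuting unit vector fields $\partial_x$ and $\partial_y$ on $\Omega$. By completeness, the flow of $\partial_x$ exists for all time, and that of $\partial_y$ exists until $u$ reaches $0$. Flowing from a base point therefore gives a local isometry
\[
\Phi:\mathbb H=\{\im\zeta>0\}\to\Omega,\qquad u(\Phi(\zeta))=\im\zeta.
\]
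It is onto, since the joint orbits of the two flows are open and $\Omega$ is connected. If $\Phi(\zeta)=\Phi(\zeta')$, then $\zeta'-\zeta$ is real and is a period of $\Phi$. Hence $\Omega$ is either the half-plane $\mathbb H$ or a cylinder $\mathbb H/\ell\mathbb Z$ with $\ell>0$.

Suppose it is a cylinder. Its horizontal circles $\{u=t\}$ leave every compact subset of $\Sigma\setminus P$ as $t\to\infty$. So one of them lies in a coordinate disk about some $p_j$ that contains no zeros. Along this simple closed curve $q(z)\,dz^2>0$, so $q(z)$ has winding number $-2$. By the argument principle the winding number is $0$ or $-n_j$, a contradiction. So every $\Omega$ is a half-plane.

By completeness each $\Phi$ extends to the closed half-plane, and maps the boundary line into $\Gamma$. By the local form of $u$, these lines run isometrically along edges, and together they cover each side of each edge exactly once. Vertical projection in the half-planes retracts $\Sigma\setminus P$ onto $\Gamma$, so $\Gamma$ is connected. As $Z$ is finite and non-empty, every edge has an endpoint in $Z$, and there are finitely many edges. Hence there are finitely many half-planes, and their boundaries are divided into finitely many intervals that are glued in pairs. No cone angle is $\pi$, since $q$ is holomorphic on $\Sigma\setminus P$.
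\end{proof}

\section{Summary of the proof}\label{sec:sum}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The sphere with one pole of order $4$ was treated in \S\ref{sec:exc}. In all other cases, Steps 1--4 construct a holomorphic quadratic differential $q$ on $\Sigma\setminus P$. It has local data $\mathcal D$ by Proposition \ref{prop:data}, and it is a half-plane differential by Proposition \ref{prop:hp}.
\end{proof}

\end{document}
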